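# Optimal Protocols for Verifying Smooth Strategies in Bandits and Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strategy is $\sigma$-smooth if no action has probability above $\sigma$. Christ, Reichman and Shafer showed that an $\varepsilon$-optimal $\sigma$-smooth strategy for an $n$-armed bandit can be obtained from an untrusted prover and verified with $O\big(\frac{n\sigma}{\varepsilon^2}\log\frac{n\sigma}{\varepsilon}\log\frac1\varepsilon\big)$ queries. We determine the cost of this task up to absolute constants. For $\sigma\ge 2/n$ and error probability $\delta$, the verifier needs $\Theta(n\sigma\varepsilon^{-2}\log(1/\delta))$ queries. We find the optimal bound for every number of rounds of adaptivity, and the optimal trade-off between verifier queries, prover queries and communication. A reflection extends these results to all $\sigma>1/n$. For smooth Nash equilibria of $k$-player games with slackness $\eta$, we reduce the verifier's query complexity from $\widetilde O(kn\sigma/\eta^2)$ to $O(kn\sigma/\eta)$, and prove a matching lower bound for sufficiently large games.

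## 1 Introduction

An agent with too many actions to try may pay someone else to explore them, and must then decide whether to believe the recommendation. Christ, Reichman and Shafer [CRS25] modeled this situation as an interactive proof in which a prover and a verifier can both pull the arms of a multi-armed bandit (MAB). They showed that for smooth strategies, checking a recommendation can be much cheaper than finding one.

Their prover reports an estimate for every arm, and their verifier audits a random selection of the estimates. This leaves two logarithmic factors between their upper and lower bounds on the verifier's queries. It also requires a message longer than $n$ bits, even if the recommended strategy uses few arms.

**Question 1 (MABs).** Which combinations of verifier queries, prover queries and communication suffice for verifying a smooth strategy? How much does adaptivity help the verifier?

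The same authors verify an equilibrium of a game by running their bandit protocol once per player. The cost is then quadratic in the inverse of the accuracy, whereas their lower bound for games does not depend on the accuracy.

**Question 2 (Games).** Is this quadratic dependence necessary?

We answer Question 1 up to constant factors, and Question 2 in the negative.

## 2 Verifying smooth strategies: model and results

### 2.1 Our setting

We use the models of [CRS25]. For bandits, the verifier either rejects or outputs a strategy. With an honest prover it should output an $\varepsilon$-optimal $\sigma$-smooth strategy, and no prover should be able to make it output any other strategy. For games, the verifier is given a profile. It should accept an $\varepsilon$-approximate smooth equilibrium, and reject any profile that is not an $(\varepsilon+\eta)$-approximate one. Formal definitions appear in Sections 5.1 and 6.1.

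### 2.2 Our contributions

The table gives the costs of bandit verification, up to constants, for $\sigma\ge2/n$ and error probability $1/3$.

| | Verifier queries | Prover queries | Bits sent |
|---|---|---|---|
| [CRS25], nonadaptive | $\frac{n\sigma}{\varepsilon^2}\log\frac{n\sigma}{\varepsilon}\log\frac1\varepsilon$ | $\frac{n}{\varepsilon^2}\log\frac n\varepsilon$ | $n\log\frac1\varepsilon$ |
| This paper, nonadaptive | $\frac{n\sigma}{\varepsilon^2}\log(n\sigma)$ | $\frac n{\varepsilon^2}\log(n\sigma)$ | $\frac1\sigma\log(n\sigma)$ |
| This paper, adaptive | $\frac{n\sigma}{\varepsilon^2}$ | $\frac n{\varepsilon^2}$ | $\frac1\sigma\log\big(2\min\{n\sigma,\frac1\sigma\}\big)$ |

1. **Optimal verification for MABs** (Theorems 1 and 5). We determine the verifier's query complexity for every error probability and every number $r$ of query batches. At constant error it is $n\sigma/\varepsilon^2$ times the $r$-fold iterated logarithm of $n\sigma$.

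2. **The trade-off with prover queries and communication** (Theorems 4 and 6). Suppose that the verifier's budget of $M/\varepsilon^2$ queries suffices for verifying but not for learning. Then the prover needs $\Theta(n/\varepsilon^2)$ queries and $\Theta\big(\frac1\sigma\log\min\{n\sigma,n/M\}\big)$ bits. In particular, the last row of the table is optimal in all three columns once $1/\sigma$ exceeds an absolute constant. The protocols use one message and no cryptography, while the lower bounds allow arbitrary interaction.

3. **All smoothness parameters** (Corollary 8). The range $1/n<\sigma<2/n$ reduces exactly to the range $\sigma\ge2/n$. The optimal number of verifier queries is $\Theta((n\sigma-1)\varepsilon^{-2}\log(1/\delta))$ for every $\sigma\ge1/(n-1)$, and we also determine it for smaller $\sigma$.

4. **A quadratic improvement for games** (Theorems 9 and 10). The verifier's query complexity is $\Theta\big((1+k(n\sigma-1))\,\eta^{-1}\log(1/\delta)\big)$. For constant error and $\sigma\ge2/n$, the previous bounds were $\widetilde O(kn\sigma/\eta^2)$ and $\Omega(kn\sigma)$.

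The lower bounds assume that the accuracy parameters are a constant factor below the level at which the problem is trivial. The lower bound for games also assumes that the game is not too small relative to $1/\eta$.

### 2.3 Proof ideas

The verifier can test a nearly optimal strategy without being given any estimates. By duality, a smooth strategy is nearly optimal when there is a threshold such that the arms it uses have little total deficit below the threshold, and the arms it neglects have little total excess above it. We find the threshold by a search whose costs form a geometric series. We then measure the excess at dyadic scales. At each scale we quickly discard arms that look ordinary, and for a good strategy few arms survive long enough to be expensive.

To shorten the message, the prover names only the blocks of arms that contain its strategy, and the verifier finishes the learning inside those blocks. For the converse, we show that a learner with few queries succeeds with exponentially small probability. If a shorter message sufficed, guessing it would beat this bound.

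In a game, the randomness of a payoff comes from the players' actions, which the verifier can draw itself. It can therefore have the prover evaluate a large sample, and check a few of the answers exactly. Detecting an $\eta$ fraction of wrong answers takes only about $1/\eta$ queries.

## 3 Related work

The closest work is [CRS25], which introduced both verification problems and proved an $\Omega(n\sigma/\varepsilon^2)$ lower bound for bandits when $\sigma\ge24/n$. We retain its idea of sampling arms at geometrically spaced accuracies. Its cryptographic low-communication protocol certifies the optimal value only, whereas ours delivers a strategy. Smooth equilibria were introduced by Daskalakis, Golowich, Haghtalab and Shetty [DGHS24].

When $1/\sigma$ is an integer, learning a smooth strategy amounts to selecting the top $1/\sigma$ arms under aggregate regret. Zhou, Chen and Li [ZCL14] found the optimal sample complexity of that problem, extending work on the best arm [EMM02, MT04]. Elimination schedules that lead to iterated logarithms appear in Agarwal, Agarwal, Assadi and Khanna [AAAK17] and in Jin, Shi, Xiao and Chen [JSXC19]. Our learning routine (Lemma 3) combines these known ideas. The instances in Theorem 5 follow the pattern of [MT04].

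Lee and Valiant [LV21] estimate the fraction of positive coins in a population whose biases are separated by a gap. They abandon negative coins early, and show that nonadaptive algorithms lose a logarithmic factor. Our tail test uses early abandonment without assuming a gap. Threshold searches and screening also appear in the estimation of nested expectations; see Nguyen [Ngu26] and the preprints of Dewasurendra discussed there. Our duality formula is a form of the Rockafellar–Uryasev formula [RU00].

Delegating the labeling of a sample and spot-checking the labels is a technique from interactive proofs for learning [GRSY21, GJK+24]. Our protocol for games applies it to a sample designed to serve all players at once.

## 4 Preliminaries

Let $\Delta([n])$ be the set of distributions on $[n]=\{1,\dots,n\}$, and let $x_+=\max\{x,0\}$. A distribution $\pi\in\Delta([n])$ is *$\sigma$-smooth* if $\pi_i\le\sigma$ for all $i$. Throughout, $\delta\in(0,1/3]$ and
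$$K=1/\sigma,\qquad \kappa=n\sigma,\qquad \gamma=n\sigma-1,\qquad \Lambda=\ln(1/\delta).$$
We do not assume that $K$ is an integer. All implicit constants are absolute. If $\gamma>0$, the *complement* of a $\sigma$-smooth $\pi$ is the distribution $\bar\pi$ with $\bar\pi_i=(\sigma-\pi_i)/\gamma$.

A *greedy* strategy puts mass $\sigma$ on $\lfloor K\rfloor$ arms and any remaining mass on one more arm. Every linear function on the $\sigma$-smooth distributions is maximized by a greedy strategy, which can be found by sorting. The number of greedy strategies is at most
$$\lceil K\rceil\binom n{\lceil K\rceil}\le(6\kappa)^{2K}.\tag{1}$$

For $x\ge1$, put $\ln^{(0)}x=x$ and $\ln^{(r)}x=\max\{1,\ln(\ln^{(r-1)}x)\}$. The *$(x,r)$-tower* is the sequence $D_1=\ln^{(r)}x$, $D_{l+1}=e^{D_l}$. It satisfies
$$D_1\le x\le D_{r+1},\qquad D_l\ge l,\qquad D_{l+1}\ge2D_l,\qquad \sum_l4^l/D_l=O(1).\tag{2}$$

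## 5 Bandits

### 5.1 Definitions

An *$n$-armed bandit* consists of distributions $q_1,\dots,q_n$ on $[0,1]$, with mean vector $u$. A query to arm $i$ returns an independent sample from $q_i$. The *regret* of a $\sigma$-smooth strategy $\pi$ is
$$\operatorname{reg}(\pi)=\max_{\pi'\ \sigma\text{-smooth}}(\pi'-\pi)\cdot u.$$
We call $\pi$ *$\varepsilon$-optimal* if it is $\sigma$-smooth and $\operatorname{reg}(\pi)\le\varepsilon$.

**Definition (Bandit verification, following [CRS25]).** A *proof system with error $\delta$* is a pair $(V,P)$ of interactive algorithms with query access to the bandit, such that for every bandit:

- **Completeness.** With prover $P$, the verifier $V$ outputs an $\varepsilon$-optimal strategy with probability at least $1-\delta$.
- **Soundness.** With any prover, even one that knows the bandit, $V$ rejects or outputs an $\varepsilon$-optimal strategy with probability at least $1-\delta$.

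Costs are measured in the worst case. The verifier reads the prover's messages as one stream of bits. An algorithm *uses $r$ batches* if it submits its queries in at most $r$ groups, choosing each group before seeing any of that group's answers. Thus $r=1$ means nonadaptive. Messages may be exchanged between batches.

### 5.2 Protocols for verifying smooth bandit strategies

Define
$$Q_r=\frac{\kappa}{\varepsilon^2}\Big(\Lambda+\min\{\Lambda,K\}\,\ln^{(r)}\kappa\Big).$$
For $r\ge\log^*\kappa$, this is $\Theta(n\sigma\varepsilon^{-2}\log(1/\delta))$. The following protocol uses the routines Test and Learn of Lemmas 2 and 3.

> **Protocol 1.** If $\Lambda>K$, the verifier outputs $\mathrm{Learn}(\varepsilon,\delta,r)$ without consulting the prover. Otherwise:
>
> 1. The prover sends the greedy strategy $\pi=\mathrm{Learn}(\varepsilon/50,\delta/2,r)$.
> 2. The verifier outputs $\pi$ if it is a greedy strategy and $\mathrm{Test}(\pi,\varepsilon,\delta/2,r)$ accepts. Otherwise it rejects.

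**Theorem 1 (Verification for bandits).** *Let $\sigma\in[2/n,1]$, $\varepsilon\in(0,1)$ and $r\ge1$. Protocol 1 is a proof system with error $\delta$ in which:*

- *the verifier makes $O(Q_r)$ queries in $r$ batches;*
- *the prover makes $O(n\varepsilon^{-2}\ln^{(r)}\kappa)$ queries in $r$ batches;*
- *the only message has $O(K\log\kappa)$ bits.*

*Both parties run in time $\operatorname{poly}(n,1/\varepsilon,\Lambda)$.*

The proof appears in Appendix A.3.

#### 5.2.1 Testing and learning without a prover

**Lemma 2 (Testing).** *Let $\sigma\in[2/n,1]$, $\varepsilon\in(0,1)$ and $r\ge1$. There is an algorithm $\mathrm{Test}(\pi,\varepsilon,\delta,r)$ that takes a $\sigma$-smooth $\pi$ and makes $O(\kappa\Lambda\varepsilon^{-2}\ln^{(r)}\kappa)$ queries in $r$ batches. With probability at least $1-\delta$, it accepts if $\operatorname{reg}(\pi)\le\varepsilon/50$ and rejects if $\operatorname{reg}(\pi)>\varepsilon$.*

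**Lemma 3 (Learning).** *Let $\sigma\in[1/n,1]$, $\varepsilon\in(0,1)$ and $r\ge1$. There is an algorithm $\mathrm{Learn}(\varepsilon,\delta,r)$ that makes $O(n\varepsilon^{-2}(\ln^{(r)}\kappa+\sigma\Lambda))$ queries in $r$ batches. It outputs a greedy strategy that is $\varepsilon$-optimal with probability at least $1-\delta$.*

These lemmas are proved in Appendices A.1 and A.2.

#### 5.2.2 A low-communication protocol variant

**Theorem 4.** *Let $\sigma\in[2/n,1]$, $\varepsilon\in(0,1)$ and $\kappa\Lambda\le M\le n$. There is a polynomial-time proof system with error $\delta$ in which the verifier makes $O(M/\varepsilon^2)$ queries, the prover makes $O(n/\varepsilon^2)$ queries, and the only message has*
$$O\big(K\log(2\min\{\kappa,n/M\})\big)\text{ bits}.$$

The proof appears in Appendix A.3. When $M\ge\max\{n,\kappa\Lambda\}$, Lemma 3 makes the prover unnecessary.

### 5.3 Lower bounds for bandit verification

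**Theorem 5 (Verifier queries).** *Let $\sigma\in[2/n,1]$, $\varepsilon\in(0,1/40]$ and $r\ge1$. In any proof system with error $\delta$, a verifier that uses $r$ batches makes $\Omega(Q_r)$ queries. In particular, every verifier makes $\Omega(\kappa\Lambda/\varepsilon^2)$ queries.*

**Theorem 6 (Prover queries and communication).** *There is a constant $c>0$ with the following property. Let $\sigma\in[2/n,1]$, $\varepsilon\in(0,1/40]$ and $M\le cn$. If the verifier of a proof system with error $1/3$ makes at most $M/\varepsilon^2$ queries, then the honest prover makes $\Omega(n/\varepsilon^2)$ queries and sends $\Omega(K\log\min\{\kappa,n/M\})$ bits.*

Theorem 6 rests on the following bound for learning with a small success probability.

**Lemma 7.** *Let $K\ge20$, $\varepsilon\in(0,1/40]$ and $2\le z\le\lfloor\kappa\rfloor$. There is a distribution over bandits on which every algorithm making at most $10^{-7}n/(z\varepsilon^2)$ queries outputs an $\varepsilon$-optimal strategy with probability at most $z^{-K/20}$.*

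The proofs appear in Appendices A.4 and A.5.

### 5.4 Nearly uniform strategies

**Corollary 8.** *For $1/n<\sigma<2/n$, verification with parameters $(n,\sigma,\varepsilon)$ is equivalent, with identical costs, to verification with parameters $(n,\bar\sigma,\varepsilon/\gamma)$, where $\bar\sigma=\min\{1,\sigma/\gamma\}\ge2/n$. Consequently, for all $\sigma\in(1/n,1]$ and $0<\varepsilon\le\min\{1,\gamma\}/40$, the optimal number of verifier queries is*
$$\Theta\big(\min\{\gamma,n\gamma^2\}\,\Lambda/\varepsilon^2\big).$$
*If $\varepsilon\ge\min\{1,\gamma\}$, no queries are needed.*

The proof appears in Appendix A.6.

## 6 Games

### 6.1 Definitions

A *game* with $k$ players and $n$ actions is a function $u:[n]^k\to[0,1]^k$. As in [CRS25], the oracle takes a strategy profile, draws an action vector $a$ from it, and returns $u(a)$. In particular, querying a pure profile $a$ returns $u(a)$ exactly.

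Fix a profile $\pi=(\pi_1,\dots,\pi_k)$. Let $U_i(\rho)$ be the expected utility of player $i$ when it plays $\rho$ and the others follow $\pi$. The profile is a (strong) *$\varepsilon$-approximate $\sigma$-smooth equilibrium* if each $\pi_i$ is $\sigma$-smooth and $U_i(\rho)-U_i(\pi_i)\le\varepsilon$ for all $i$ and all $\sigma$-smooth $\rho$.

**Definition (Equilibrium verification [CRS25]).** In a *proof system with slackness $\eta$ and error $\delta$*, both parties receive $\pi$. If $\pi$ is an $\varepsilon$-approximate $\sigma$-smooth equilibrium, the verifier accepts with probability at least $1-\delta$ when the prover is honest. If $\pi$ is not an $(\varepsilon+\eta)$-approximate one, the verifier rejects with probability at least $1-\delta$ for every prover.

### 6.2 Protocol for verifying smooth Nash equilibria

Put $Z=1+k\gamma$, $\xi=\eta/12$ and $T=\lceil3Z\xi^{-2}\ln(4k(6\kappa)^{2K}/\delta)\rceil$.

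> **Protocol 2.** The verifier rejects if some $\pi_i$ is not $\sigma$-smooth. Otherwise:
>
> 1. The verifier draws $T$ independent pairs $(\ell_s,a^s)$ and sends $a^1,\dots,a^T$. With probability $1/Z$, it takes $\ell_s=0$ and $a^s\sim\pi$. For each $i\in[k]$, with probability $\gamma/Z$, it takes $\ell_s=i$ and $a^s\sim(\bar\pi_i,\pi_{-i})$.
> 2. The prover returns rows $w^1,\dots,w^T\in[0,1]^k$, where $w^s$ is $u(a^s)$ rounded to within $\xi/Z$ in each coordinate.
> 3. The verifier queries $a^s$ for $\lceil(Z/\xi)\ln(2/\delta)\rceil$ independent uniform indices $s$. It rejects if it finds $\|w^s-u(a^s)\|_\infty>\xi/Z$.
> 4. Let
> $$\widehat U_i(\rho)=\frac ZT\sum_{s:\ \ell_s\in\{0,i\}}\frac{\rho(a^s_i)}{\sigma}\,w_i^s.$$
> The verifier accepts if and only if $\widehat U_i(\rho)-\widehat U_i(\pi_i)\le\varepsilon+\eta/2$ for all $i$ and all $\sigma$-smooth $\rho$.

**Theorem 9 (Verification for games).** *For $\sigma\in(1/n,1]$ and $\varepsilon,\eta\in(0,1)$, Protocol 2 is a proof system with slackness $\eta$ and error $\delta$. The verifier makes $O(Z\Lambda/\eta)$ nonadaptive queries, and the prover makes $T$ nonadaptive queries. Time and communication are $\operatorname{poly}(k,n,1/\eta,\Lambda)$.*

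### 6.3 Lower bound for smooth Nash verification

**Theorem 10.** *Let $k,n\ge2$, $\sigma\in[1/(n-1),1]$ and $0<\varepsilon,\eta\le\min\{1,\gamma\}/100$. Suppose that $\eta\ge\sigma(2/n)^{k-1}\ln(4/\delta)$. Then in every proof system with slackness $\eta$ and error $\delta$, the verifier makes $\Omega(Z\Lambda/\eta)$ queries.*

Some lower limit on $\eta$ is unavoidable, since $n^k$ queries reveal the whole game. Both theorems are proved in Appendix B.

## 7 Conclusion

We have determined how verifier queries trade against adaptivity, and how they trade against prover queries and communication. We have not determined the joint trade-off in which the prover's adaptivity is also limited. For games, the complexity remains open when $\eta$ is below the size threshold of Theorem 10.

## References

- [AAAK17] A. Agarwal, S. Agarwal, S. Assadi and S. Khanna. Learning with limited rounds of adaptivity: coin tossing, multi-armed bandits, and ranking from pairwise comparisons. COLT 2017.
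- [CRS25] M. Christ, D. Reichman and J. Shafer. Protocols for verifying smooth strategies in bandits and games. arXiv:2507.10567.
- [DGHS24] C. Daskalakis, N. Golowich, N. Haghtalab and A. Shetty. Smooth Nash equilibria: algorithms and complexity. ITCS 2024.
- [EMM02] E. Even-Dar, S. Mannor and Y. Mansour. PAC bounds for multi-armed bandit and Markov decision processes. COLT 2002.
- [GRSY21] S. Goldwasser, G. Rothblum, J. Shafer and A. Yehudayoff. Interactive proofs for verifying machine learning. ITCS 2021.
- [GJK+24] T. Gur, M. Jahanara, M. Khodabandeh, N. Rajgopal, B. Salamatian and I. Shinkar. On the power of interactive proofs for learning. STOC 2024.
- [JSXC19] T. Jin, J. Shi, X. Xiao and E. Chen. Efficient pure exploration in adaptive round model. NeurIPS 2019.
- [LV21] J. Lee and P. Valiant. Uncertainty about uncertainty: optimal adaptive algorithms for estimating mixtures of unknown coins. SODA 2021.
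- [MT04] S. Mannor and J. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. JMLR 5, 2004.
- [Ngu26] S. P. Nguyen. Where curvature matters in adaptive estimation of nested expectations. arXiv:2612.50848.
- [RU00] R. T. Rockafellar and S. Uryasev. Optimization of conditional value-at-risk. Journal of Risk 2, 2000.
- [ZCL14] Y. Zhou, X. Chen and J. Li. Optimal PAC multiple arm identification with applications to crowdsourcing. ICML 2014.

## A Proofs for bandits

### A.1 Testing a given strategy

**Claim A.1 (Duality).** *For a $\sigma$-smooth $\pi$, let*
$$A(t)=\sum_i(\sigma-\pi_i)(u_i-t)_+,\qquad B(t)=\sum_i\pi_i(t-u_i)_+.$$
*Then $\operatorname{reg}(\pi)\le A(t)+B(t)$ for all real $t$, with equality for some $t^*\in[0,1]$.*

*Proof.* For any $\sigma$-smooth $\pi'$, a termwise comparison gives
$$(\pi'-\pi)\cdot u=\sum_i(\pi'_i-\pi_i)(u_i-t)\le A(t)+B(t).$$
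Equality holds when $\pi'$ is an optimal greedy strategy and $t$ is the smallest mean in its support. ∎

**Claim A.2 (Tail test).** *Let $\rho\in\Delta([n])$, $t\in[0,1]$, $0<\alpha\le h\le1$, $\beta\in(0,1/3]$ and $r\ge1$. Put $F(s)=\sum_i\rho_i(u_i-s)_+$. There is an algorithm $\mathrm{Tail}(\rho,t,h,\alpha,\beta,r)$ that answers "low" or "high", such that with probability at least $1-\beta$,*
$$\text{low}\ \Rightarrow\ F(t+h)<20\alpha,\qquad\qquad\text{high}\ \Rightarrow\ F(t)>\alpha.\tag{3}$$
*It makes $O\big(\ln^{(r)}(h/\alpha)\ln(1/\beta)/(\alpha h)\big)$ queries in $r$ batches. The queries of the first batch do not depend on $t$.*

*Proof.* It suffices to obtain error at most $1/5$, and then take the majority of $O(\ln(1/\beta))$ parallel copies.

Let $x=h/\alpha$, let $(D_l)$ be the $(x,r)$-tower, and let $l^*\ge1$ be least with $D_{l^*+1}\ge x$. By (2), $l^*\le r$ and $D_{l^*}\le x$.

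*The algorithm.* For each $j\ge0$ with $h_j:=2^jh\le1$, draw $N_j=\lceil16h_j/\alpha\rceil$ arms independently from $\rho$. Screen all draws in parallel, in stages $l=1,\dots,l^*$. In stage $l$, a remaining draw of scale $j$ receives $\lceil16(j+1)D_l/h_j^2\rceil$ fresh pulls, and is discarded if their average is at most $t+3h_j/4$. Let $\hat p_j$ be the fraction of scale-$j$ draws that survive all stages. Answer "high" if and only if
$$Y:=\sum_jh_j\hat p_j>7.5\alpha.$$

*Correctness.* At scale $j$, call arm $i$ *small* if $u_i\le t+h_j/2$, and *large* if $u_i>t+h_j$. By Hoeffding's inequality, stage $l$ retains a small arm, or discards a large arm, with probability at most $e^{-2(j+1)D_l}$. So a large arm survives with probability at least $1-\sum_le^{-2l}\ge1/2$. A small arm survives with probability at most
$$e^{-2(j+1)D_{l^*}}\le e^{-2j-1}e^{-D_{l^*}}\le4^{-j}/(2x).$$
Writing $W(s)=\rho(\{i:u_i>t+s\})$, we get
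$$W(h_j)/2\le\mathbb E\hat p_j\le W(h_j/2)+4^{-j}/(2x).$$
The function $W$ is nonincreasing and vanishes on $[1,\infty)$. Hence
$$F(t+h)=\int_h^\infty W\le\sum_jh_jW(h_j),\qquad \sum_jh_jW(h_j/2)\le4\sum_j\int_{h_j/4}^{h_j/2}W\le4F(t).$$
Since $\sum_jh_j4^{-j}/(2x)\le\alpha$, it follows that
$$F(t+h)/2\le\mathbb EY\le4F(t)+\alpha.$$
By independence, $\operatorname{Var}Y\le\sum_jh_j^2\,\mathbb E\hat p_j/N_j\le\alpha\,\mathbb EY/16$.

Now apply Chebyshev's inequality. If $F(t)\le\alpha$, then $\mathbb EY\le5\alpha$, and "high" has probability at most $1/20$. If $F(t+h)\ge20\alpha$, then $\mathbb EY\ge10\alpha$, and "low" has probability at most $\alpha/\mathbb EY\le1/10$.

*Cost.* Suppose that $F(t)\le\alpha$. A small arm reaches stage $l\ge2$ with probability at most $e^{-2D_{l-1}}=D_l^{-2}$. Its expected cost is therefore $O((j+1)D_1/h_j^2)$. Any arm costs $O((j+1)x/h_j^2)$, because $\sum_{l\le l^*}D_l\le2x$. By Markov's inequality, the arms that are not small have $\rho$-mass at most $2\alpha/h_j\le2/x$. So the expected total cost is at most
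$$\sum_jN_j\cdot O\big((j+1)D_1/h_j^2\big)\le CD_1/(\alpha h)$$
for an absolute constant $C$, which we take large enough to cover the fixed cost of the first batch.

Modify the algorithm to stop and answer "high" if a batch would bring the total cost above $10CD_1/(\alpha h)$. The query bound then holds on every input. The modification adds at most $1/10$ to the error when $F(t)\le\alpha$, and nothing otherwise. ∎

*Proof of Lemma 2.* Put $\alpha=\varepsilon/50$. The algorithm is as follows.

1. Start with $[a,b]=[0,1]$. While $b-a>3\alpha$, let $h=(b-a)/3$ and $t=a+2h$. Run $\mathrm{Tail}(\pi,1-t,h,\alpha,\delta\alpha/(6h),1)$ with every reward $y$ replaced by $1-y$. On "low", set $a\leftarrow a+h$. On "high", set $b\leftarrow t$.
2. Run $\mathrm{Tail}(\bar\pi,b,\alpha,\alpha/\gamma,\delta/2,r)$ on the original rewards, and accept if and only if it answers "low". This call is valid because $\gamma\ge1$.

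The values of $h$ in Step 1 are the numbers $\frac13(\frac23)^j$ that exceed $\alpha$, whatever the answers are. Thus $\sum\alpha/h\le3$. Each call uses its own samples, so all calls satisfy (3) with probability at least $1-\delta$. Assume that they do.

In Step 1, "low" implies $B(t-h)<20\alpha$ and "high" implies $B(t)>\alpha$. As $B(0)=0$, we always have $B(a)<20\alpha$, and either $b=1$ or $B(b)>\alpha$. In Step 2, the function $F$ is $A/\gamma$.

Suppose that $\operatorname{reg}(\pi)\le\alpha$. Then $A(t^*)\le\alpha$ and $B(t^*)\le\alpha$. Since $B$ is nondecreasing, $t^*\le b$. Since $A$ is nonincreasing, $A(b)\le\alpha$, and the algorithm accepts.

Conversely, acceptance implies $A(b+\alpha)<20\alpha$. As $B$ is $1$-Lipschitz, $B(b+\alpha)\le B(a)+4\alpha<24\alpha$. By Claim A.1, $\operatorname{reg}(\pi)<44\alpha<\varepsilon$.

The queries of Step 1 and the first batch of Step 2 do not depend on the thresholds. They can be submitted together, so $r$ batches suffice. Step 1 costs
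$$O\Big(\frac1{\alpha^2}\sum_h\frac\alpha h\,\ln\frac{eh}\alpha\,\ln\frac{6h}{\alpha\delta}\Big)=O(\Lambda/\alpha^2),$$
and Step 2 costs $O(\gamma\Lambda\alpha^{-2}\ln^{(r)}\gamma)$. ∎

### A.2 Learning a smooth strategy

*Proof of Lemma 3.* Let $(D_l)$ be the $(\kappa,r)$-tower. For a large absolute constant $C$, put
$$n_1=n,\qquad n_{l+1}=\lfloor n/D_{l+1}^2\rfloor,\qquad \varepsilon_l=2^{-l}\varepsilon,\qquad m_l=\lceil C(D_l+\sigma\Lambda)/\varepsilon_l^2\rceil.$$
In stage $l$, pull each of the $n_l$ remaining arms $m_l$ times, obtaining averages $\hat u_i$. If $n_{l+1}\ge4K$, keep the $n_{l+1}$ arms with the highest averages. Otherwise, output the best greedy strategy for $\hat u$ on the remaining arms.

By (2), $n_{r+1}\le n/\kappa^2\le K$, so there are at most $r$ stages. Also by (2), $\sum_ln_lm_l=O(n(D_1+\sigma\Lambda)/\varepsilon^2)$. It remains to show that, given the past, stage $l$ loses at most $\varepsilon_l$ in value, except with probability $2^{-l}\delta$.

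Put $y=m_l\varepsilon_l^2/2$. For fixed weights $w_i\in[0,\sigma]$ on the remaining arms with total at most $1$, Hoeffding's inequality gives
$$\mathbb P\big(|w\cdot(\hat u-u)|>\varepsilon_l/2\big)\le2e^{-Ky}.\tag{4}$$

*The last stage.* Here $n/D_{l+1}^2<4K+1$, so $\kappa\le5e^{2D_l}$. By (1) and (4), every greedy strategy is evaluated to within $\varepsilon_l/2$, except with probability $2(30e^{2D_l})^{2K}e^{-Ky}$. The output then loses at most $\varepsilon_l$.

*An elimination stage.* Let $\pi^*$ be an optimal greedy strategy on the remaining arms, and let $S$ be its support, so $|S|\le2K$. By (4), except with probability $2^{2K+1}e^{-Ky}$,
$$\sum_{i\in E}\pi_i^*(u_i-\hat u_i)\le\varepsilon_l/2\quad\text{for all }E\subseteq S.\tag{5}$$
Call arm $i$ *overrated* if $\hat u_i>u_i+\varepsilon_l/2$. Arms are overrated independently, each with probability at most $e^{-y}$. Since $n_l/n_{l+1}\le2e^{2D_l}$, the Chernoff bound shows that fewer than $n_{l+1}/2$ arms are overrated, except with probability $(4e^{1+2D_l-y})^{2K}$.

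In that case at least $2K\ge|S|$ of the kept arms are not overrated. We can therefore move the mass of each eliminated $i\in S$ to a distinct kept arm $j\notin S$ that is not overrated. For such a pair, $u_j\ge\hat u_j-\varepsilon_l/2\ge\hat u_i-\varepsilon_l/2$. By (5), the resulting smooth strategy loses at most $\varepsilon_l$.

For large $C$, each of the three failure probabilities above is at most $e^{-Ky/2}\le e^{-C(l+\Lambda)/4}\le2^{-l-1}\delta$. ∎

### A.3 Proofs of the upper bounds for verification

*Proof of Theorem 1.* If $\Lambda>K$, Lemma 3 gives correctness at cost $O((n\ln^{(r)}\kappa+\kappa\Lambda)/\varepsilon^2)=O(Q_r)$.

If $\Lambda\le K$, completeness follows from Lemmas 2 and 3, and soundness follows from Lemma 2. The same lemmas give the query bounds, using $\sigma\Lambda\le1$. The message is the index of a greedy strategy, which has $O(K\log\kappa)$ bits by (1). All steps run in polynomial time. ∎

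*Proof of Theorem 4.* Choose $r$ with $\ln^{(r)}\kappa=1$, and note that $\sigma\Lambda\le1$. If $M\le K$, then $n/M\ge\kappa$ and Theorem 1 applies.

Otherwise, partition the arms into consecutive blocks of size $\lceil M/K\rceil\le2M/K$, the last block possibly smaller. There are at most $2nK/M$ blocks. The prover runs $\mathrm{Learn}(\varepsilon/100,\delta/3,r)$ and names the blocks that meet the support of its strategy. There are at most $2K$ of these. The number of possible messages is thus at most $(en/M)^{2K}$, which gives the stated length.

Let $S$ be the union of the named blocks. The verifier rejects unless $K\le|S|\le4M$. It runs $\mathrm{Learn}(\varepsilon/100,\delta/3,r)$ on the arms in $S$, obtaining $\pi$. It outputs $\pi$ if $\mathrm{Test}(\pi,\varepsilon,\delta/3,r)$ accepts on the full bandit, and rejects otherwise. The cost is $O((M+\kappa\Lambda)/\varepsilon^2)=O(M/\varepsilon^2)$.

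If the prover is honest and both learning calls succeed, then $\operatorname{reg}(\pi)\le\varepsilon/50$. Lemma 2 now gives both completeness and soundness. ∎

### A.4 Proof of the lower bound on verifier queries

*Proof of Theorem 5.* Let the verifier make at most $m$ queries. Put $s=\lfloor K\rfloor\ge K/2$, $\theta=5\varepsilon$ and $\tau=16\theta^2\le1/4$. Fix a set $S$ of $\lceil K\rceil$ arms. Since $n\ge2K$, its complement $S^c$ has at least $s$ arms. As $|S|\le2s$, it also has at least $n/3$ arms.

For $I\subseteq S^c$, let $q^I$ be the Bernoulli bandit with means $\frac12+\theta$ on $S$, $\frac12+2\theta$ on $I$, and $\frac12$ elsewhere. Let $\mathbb P_I$ be the law of the execution when the verifier queries $q^I$ and the prover simulates the honest prover on $q^\varnothing$. Expectations below are under $\mathbb P_\varnothing$ unless they concern a random choice of $I$.

Let $G$ be the event that the output is a smooth strategy with mass at most $1/5$ on $S^c$. Completeness gives $\mathbb P_\varnothing(G)\ge1-\delta$. If $|I|\ge s$, the optimal value of $q^I$ is at least $\frac12+1.5\theta$, while such a strategy has value at most $\frac12+1.2\theta$. The difference exceeds $\varepsilon$, so soundness gives
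$$\mathbb P_I(G)\le\delta\qquad\text{whenever }|I|\ge s.\tag{6}$$

**Step 1: arbitrary adaptivity.** The set $S^c$ contains at least $\kappa/6$ disjoint sets of size $s$. One of them, $I$, receives at most $6m/\kappa$ queries in expectation. Each such query contributes $-\frac12\ln(1-\tau)\le\tau$ to the Kullback–Leibler divergence. By the chain rule, $\mathrm{KL}(\mathbb P_\varnothing\|\mathbb P_I)\le6\tau m/\kappa$. By (6) and Fact C.4, $m=\Omega(\kappa\Lambda/\varepsilon^2)$.

This proves the theorem when $\ln^{(r)}\kappa\le150$. From now on, assume that $\ell:=(\ln^{(r)}\kappa)/150>1$.

**Step 2: a mixture.** Let $\delta'=\max\{\delta,3^{-K}\}$. Put each arm of $S^c$ in $I$ independently with probability $p=30/\kappa\le1/2$, and let $\mathbb P'$ be the resulting mixture of the laws $\mathbb P_I$. The expected size of $I$ is at least $10K$. By the Chernoff bound, $|I|<s$ has probability at most $e^{-4K}\le\delta'/4$. Hence $\mathbb P'(G)\le5\delta'/4$, and Fact C.4 gives
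$$\mathrm{KL}(\mathbb P_\varnothing\|\mathbb P')=\Omega(\min\{\Lambda,K\}).\tag{7}$$

For $i\in S^c$, let $R_i$ be the likelihood ratio of the verifier's samples from arm $i$, for mean $\frac12+2\theta$ against mean $\frac12$. Then $\mathbb ER_i=1$ and $d\mathbb P'/d\mathbb P_\varnothing=\prod_i(1+p(R_i-1))$. Define
$$\Phi_a(R)=\min\{(R-1)^2/a,\ R+1\},$$
which is nonincreasing in $a$. For $y\ge-1/2$ we have $y-\ln(1+y)\le\min\{y^2,|y|\}$. Taking $y=p(R_i-1)$ gives
$$\mathrm{KL}(\mathbb P_\varnothing\|\mathbb P')\le p\sum_i\mathbb E\,\Phi_{1/p}(R_i).\tag{8}$$

**Step 3: the effect of one batch.** Condition on everything up to the choice of a batch. Suppose that arm $i$ has current likelihood ratio $R$, that the batch pulls it $\nu$ times, and that the new ratio is $R'$. Put $x=\tau\nu$. We claim that for $a\ge1$ and $a'=(a+4)e^{\ell(a+4)}$,
$$\mathbb E\,\Phi_{a'}(R')\le\Phi_a(R)+x/\ell.\tag{9}$$

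We have $\mathbb ER'=R$ and $\mathbb ER'^2=R^2(1+\tau)^\nu\le R^2e^x$. Therefore
$$\mathbb E\,\Phi_{a'}(R')\le\min\Big\{\frac{(R-1)^2+R^2(e^x-1)}{a'},\ R+1\Big\}.$$
If $R\ge a+3$, then $(R-1)^2\ge(R-3)(R+1)\ge a(R+1)$. So $\Phi_a(R)=R+1$, and (9) holds.

Otherwise $R+1\le v:=a+4$, and the right side of the last display is at most
$$\Phi_a(R)+\min\{ve^{-\ell v}(e^x-1),\ v\}.$$
If $x\ge\ell v$, the second entry of this minimum is at most $x/\ell$. If $x<\ell v$, convexity gives $e^x-1\le xe^{\ell v}/(\ell v)$, so the first entry is at most $x/\ell$. This proves (9).

**Step 4: iteration.** Let $a_0=1$, $a_{j+1}=(a_j+4)e^{\ell(a_j+4)}$ and $b_j=30\ell(a_j+4)$. Then $b_j\ge b_0=150\ell=\ln^{(r)}\kappa$, and
$$b_{j+1}=b_je^{b_j/30}+120\ell\le2b_je^{b_j/30}\le e^{b_j}.$$
Since $\ln^{(r)}\kappa>1$, exponentiating it $r$ times gives $\kappa$. Hence $b_r\le\kappa$, and $a_r\le\kappa/30=1/p$.

Every likelihood ratio starts at $1$, and $\Phi_{a_0}(1)=0$. Apply (9) to the $r$ batches in turn and sum over the arms. Together with (8), this gives $\mathrm{KL}(\mathbb P_\varnothing\|\mathbb P')\le p\tau m/\ell$. By (7),
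$$m=\Omega\big(\kappa\varepsilon^{-2}\min\{\Lambda,K\}\ln^{(r)}\kappa\big).$$
Combining this with Step 1 gives $m=\Omega(Q_r)$. ∎

### A.5 Proof of the lower bounds on the prover

*Proof of Lemma 7.* Put $s=\lfloor K\rfloor\ge0.95K$, $b=\lfloor\kappa\rfloor$ and $\theta=20\varepsilon\le1/2$. Note that $n/2\le bK\le n$. Fix $s$ disjoint groups of $b$ arms. In each group $g$, independently choose a uniform *planted* arm $J_g$. Planted arms are Bernoulli with mean $\frac12+\theta$, and all other arms are fair coins.

We may assume that the algorithm always outputs a smooth strategy $\pi$. Put $X=\sum_g\pi_{J_g}/\sigma$. The value of $\pi$ is $\frac12+\theta\sigma X$, so $\varepsilon$-optimality implies $X\ge s-K\varepsilon/\theta\ge0.9K$.

*A stronger algorithm.* Give the algorithm the first $\nu=\lfloor1/(200\theta^2)\rfloor$ rewards of every arm for free. When it wants more rewards from an arm, let it *probe* the arm to learn whether it is planted, and then generate those rewards itself. If the original algorithm makes $m$ queries, the number of probes is at most
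$$m/(\nu+1)\le8\cdot10^4\varepsilon^2m\le bK/(50z).$$
We may thus assume that exactly $h=\lfloor bK/(50z)\rfloor$ distinct arms are probed.

Let $\mathbb P$ be the law of this experiment. Let $\mathbb Q$ be its law when all the free rewards are replaced by independent fair bits, while probes are still answered truthfully. Then
$$\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2=(1+4\theta^2)^{\nu s}\le e^{K/50}.\tag{10}$$

*The success probability under $\mathbb Q$.* Fix the free rewards and the algorithm's coins. The $J_g$ remain independent and uniform. A string of $h$ probe answers determines both the probed arms and $\pi$.

If the string has $f$ positive answers, it can occur only if $f$ specified arms are planted. That event has probability $b^{-f}$ or $0$. Given the event, the planted arms of the other groups are still independent and uniform. Since $z^x\le1+(z-1)x$ on $[0,1]$, and $\sum_i\pi_i/\sigma=K$, the contribution of this string to $\mathbb E_{\mathbb Q}z^X$ is at most
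$$(z/b)^f\exp\big((z-1)K/b\big).$$
For $2\le z\le b$ we have $(z-1)/b\le1-1/z\le0.73\ln z$. Summing over the strings gives
$$\mathbb E_{\mathbb Q}z^X\le(1+z/b)^h\,z^{0.73K}\le e^{K/50}z^{0.73K}.$$
By Markov's inequality, $\mathbb Q(X\ge0.9K)\le e^{K/50}z^{-0.17K}$. By (10) and the Cauchy–Schwarz inequality,
$$\mathbb P(X\ge0.9K)\le e^{K/50}z^{-0.085K}\le z^{-K/20}.\qquad∎$$

*Proof of Theorem 6.* Theorem 5 gives $M=\Omega(n/K)$. For a sufficiently small $c\le10^{-16}$, the assumption $M\le cn$ therefore forces $K\ge20$.

The verifier and the honest prover together form a learner with success probability at least $2/3$. By Lemma 7 with $z=2$, they make more than $10^{-7}n/(2\varepsilon^2)$ queries in total. So the prover makes $\Omega(n/\varepsilon^2)$ queries.

Suppose that the honest prover sends at most $L$ bits. Running the verifier on a uniformly random stream of $L$ bits gives a learner with $M/\varepsilon^2$ queries and success probability at least $\frac23\cdot2^{-L}$. Apply Lemma 7 with $z=\min\{\lfloor\kappa\rfloor,10^{-7}n/M\}$. This value is at least $2$ and at least $\sqrt{\min\{\kappa,n/M\}}$. We obtain
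$$L\ge\frac K{20}\log_2z-\log_2\frac32\ge\frac K{50}\log_2z=\Omega\big(K\log\min\{\kappa,n/M\}\big).\qquad∎$$

### A.6 The reflection

*Proof of Corollary 8.* Let $0<\gamma<1$. The constraints $0\le\pi_i\le\sigma$ are equivalent to $0\le\bar\pi_i\le\sigma/\gamma$. So $\pi\mapsto\bar\pi$ is a bijection from the $\sigma$-smooth strategies to the $\bar\sigma$-smooth ones. Moreover,
$$(\pi'-\pi)\cdot u=\gamma\,(\bar\pi'-\bar\pi)\cdot(\mathbf 1-u).$$
Replacing every reward $y$ by $1-y$ therefore converts either verification problem into the other. The identity also shows that every regret is at most $\gamma$, which gives the last assertion.

We have $n\bar\sigma=\min\{n,(1+\gamma)/\gamma\}\ge2$. By Theorems 1 and 5, the query complexity is
$$\Theta(n\bar\sigma\gamma^2\Lambda/\varepsilon^2)=\Theta(\min\{\gamma,n\gamma^2\}\Lambda/\varepsilon^2).$$
For $\gamma\ge1$, those theorems apply directly and $\kappa=\Theta(\gamma)$. ∎

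## B Proofs for games

### B.1 Proof for game verification

*Proof of Theorem 9.* For every player $i$ and action vector $a$,
$$\mathbb P(\ell_s\in\{0,i\},\ a^s=a)=\frac{\pi_i(a_i)+\gamma\bar\pi_i(a_i)}Z\,\pi_{-i}(a_{-i})=\frac\sigma Z\,\pi_{-i}(a_{-i}).$$
Define $\widetilde U_i$ like $\widehat U_i$, but with the true values $u(a^s)$ in place of $w^s$. For smooth $\rho$, the quantity $\widetilde U_i(\rho)$ is then an average of $T$ i.i.d. variables in $[0,Z]$ with mean $U_i(\rho)\le1$.

By Fact C.3 and (1), with probability at least $1-\delta/2$ we have $|\widetilde U_i(\rho)-U_i(\rho)|\le\xi$ for all $i$ and all greedy $\rho$. By linearity, this extends to all smooth $\rho$. Assume that it holds.

Call row $s$ *wrong* if $\|w^s-u(a^s)\|_\infty>\xi/Z$. If more than a $\xi/Z$ fraction of the rows are wrong, Step 3 rejects with probability at least $1-\delta/2$. Otherwise, for all $i$ and all smooth $\rho$,
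$$|\widehat U_i(\rho)-\widetilde U_i(\rho)|\le Z(\xi/Z+\xi/Z)=2\xi.$$
Every deviation gain is then computed to within $6\xi=\eta/2$, so Step 4 decides correctly. This proves soundness. It also proves completeness, since the honest prover has no wrong rows.

The query counts are those in the protocol. Step 4 requires one sort per player. ∎

### B.2 Proof of the lower bound for smooth Nash verification

*Proof of Theorem 10.* Split the actions into a set $S$ of size $s=\max\{\lceil K\rceil,\lceil n/2\rceil\}$ and its complement $D$, of size $d$. Since $n-K\ge1$, we have $d\ge1$ and $\gamma/3\le\sigma d\le\gamma$.

Put $\mu=\min\{1,\sigma d\}$, and let every $\pi_i$ be uniform on $S$. The *base game* is
$$u_i(a)=\tfrac12+(\varepsilon/\mu)\,\mathbf 1[a_i\in D],$$
where $\varepsilon/\mu\le0.03$. A best smooth deviation puts mass $\mu$ on $D$ and gains exactly $\varepsilon$. So completeness applies to $\pi$ in this game.

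We define $N$ disjoint sets of action vectors, called *cells*, and a number $w$. Altering a fraction $\phi$ of any one cell will give some player a deviation that gains $\varepsilon+w\phi/4$.

- **Case $k\gamma\ge1$.** Let $g=\min\{d,\lfloor K\rfloor\}$, and choose $\lfloor d/g\rfloor$ disjoint sets $H\subseteq D$ of size $g$. For each player $i$ and each $H$, there is a cell $\{a:a_i\in H,\ a_{-i}\in S^{k-1}\}$. Altering $a$ means raising $u_i(a)$ by $1/4$. Some best deviation of the base game puts mass $\sigma$ on every action of $H$, and the value of $\pi_i$ is unaffected. So we can take $w=\sigma g$, and $Nw\ge k\sigma d/2\ge k\gamma/6$.

- **Case $k\gamma<1$.** Choose $\lfloor s/d\rfloor$ disjoint sets $H\subseteq S$ of size $d$. For each $H$, there is a cell $\{a:a_1\in H,\ a_{-1}\in S^{k-1}\}$. Altering $a$ means lowering $u_1(a)$ by $1/4$. Since $\sigma(n-d)\ge1$, some best deviation of the base game avoids $H$, and its value is unaffected. So we can take $w=d/s\ge\gamma/6$, and $Nw\ge1/2$.

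In both cases $Nw\ge Z/12$ and $w\ge\min\{1,\gamma\}/6$, and each cell has at least $ws^{k-1}/\sigma$ elements.

Choose a uniformly random cell, and alter each of its elements independently with probability $p=8\eta/w\le1/2$. By the Chernoff bound, the altered fraction exceeds $p/2$, except with probability $\exp(-\eta s^{k-1}/\sigma)\le\delta/4$. When it does, some deviation gains more than $\varepsilon+\eta$. Let the prover simulate the honest prover on the base game. By soundness, the verifier accepts in the random game with probability at most $5\delta/4$.

Couple this execution with the execution on the base game, using the same coins for both parties and the oracle. Let the verifier make at most $m$ queries. In the base execution, let $m_c$ be the number of these queries whose realized action vector lies in cell $c$. The two executions agree unless one of those vectors is altered. Given the base execution, they therefore agree with probability at least
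$$\frac1N\sum_c(1-p)^{m_c}\ge(1-p)^{m/N}\ge e^{-2pm/N},$$
by convexity and the disjointness of the cells. Completeness now gives $\frac23e^{-2pm/N}\le5\delta/4$. Hence
$$m\ge\frac{Nw}{16\eta}\ln\frac8{15\delta}=\Omega(Z\Lambda/\eta).\qquad∎$$

## C Concentration of measure

We use the following standard facts.

**Fact C.1 (Hoeffding).** If $X$ is a sum of independent variables lying in intervals of lengths $c_j$, then for $t>0$, each of $\mathbb P(X-\mathbb EX\ge t)$ and $\mathbb P(X-\mathbb EX\le-t)$ is at most $\exp(-2t^2/\sum_jc_j^2)$.

**Fact C.2 (Chernoff).** If $X$ is a sum of independent bits and $\mathbb EX=\mu$, then $\mathbb P(X\ge a)\le(e\mu/a)^a$ for $a>0$, and $\mathbb P(X\le(1-\beta)\mu)\le e^{-\beta^2\mu/2}$ for $\beta\in[0,1]$.

**Fact C.3 (Bernstein).** Let $\xi\in(0,1]$. An average of $T$ i.i.d. variables in $[0,Z]$ with mean at most $1$ differs from its mean by more than $\xi$ with probability at most $2\exp(-T\xi^2/(3Z))$.

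**Fact C.4 (Data processing).** If $\delta\le1/3$, $\mathbb P(G)\ge1-\delta$ and $\mathbb P'(G)\le5\delta/4$, then
$$\mathrm{KL}(\mathbb P\|\mathbb P')\ge\mathrm{KL}\big(\mathrm{Ber}(1-\delta)\,\|\,\mathrm{Ber}(5\delta/4)\big)=\Omega(\ln(1/\delta)).$$
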